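# Two conjugates suffice: soluble subgroups of symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykalov proved that every soluble subgroup of $S_n$, $n\ge5$, has five conjugates with trivial intersection. We show that two conjugates suffice for $n\ge21$ and three for $n\ge9$. Both thresholds are sharp, in $S_n$ and in $A_n$. We also prove the conjecture of Anagnostopoulou-Merkouri and Burness that, for large $n$, any two soluble subgroups have conjugates that meet trivially. The least possible probability that random conjugates do so tends to $e^{-9/2}$.

## 1. Introduction

For a core-free subgroup $H$ of a finite group $G$, let $b(G,H)$ be the least number of conjugates of $H$ with trivial intersection. Vdovin's conjecture [11, Problem 17.41(b)] says that $b(G,H)\le5$ if $H$ is soluble and $G$ has trivial soluble radical. Baykalov [2] proved this for almost simple $G$ with socle $A_n$, and showed that $G$ has at least five regular orbits on $(G/H)^5$.

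For arbitrary soluble subgroups of $G=S_n$ or $A_n$, this is, to our knowledge, still the best published bound. The value 2 is known for special classes:

- primitive subgroups, for $n\ge13$ (Burness, Guralnick and Saxl [4]; see [1] for pairs of subgroups);
- soluble subgroups that are maximal subgroups of $G$, for $n\ge17$ (Burness [3]; see [1] for pairs);
- nilpotent subgroups, unless $G=S_8$ (Zenkov [13]).

Anagnostopoulou-Merkouri and Burness [1, Conjecture 2] conjectured that for large $n$, any soluble $H,K\le G$ satisfy $H\cap K^x=1$ for some $x\in G$. They found by computer that this fails in $S_n$ for $16\le n\le20$, even with $H=K$, and suggested that it holds for $n\ge21$. See also [11, Problem 21.3].

Our first theorem is the sharp form of Baykalov's theorem.

**Theorem A.** *Let $H\le S_n$ be soluble.*

1. *If $n\ge21$, then $H\cap H^x=1$ for some $x\in A_n$.*
2. *If $n\ge9$, then $H\cap H^x\cap H^y=1$ for some $x,y\in A_n$.*

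*Part 1 fails for $n=20$ and part 2 fails for $n=8$, even for $H\le A_n$. The maximum of $b(S_n,H)$ over soluble $H$ is exactly $3$ for $9\le n\le20$, and exactly $2$ for $n\ge21$.*

In particular, for $n\ge21$ the group $G$ has at least $|G:H|^3$ regular orbits on $(G/H)^5$.

**Theorem B.** *Let $p_n$ be the minimum, over all soluble $H,K\le S_n$, of the probability that $H\cap K^x=1$ for a uniformly random $x\in S_n$. Then $p_n\to e^{-9/2}$. The same holds if $x$ is drawn from $A_n$. In particular, Conjecture 2 of [1] is true.*

We do not obtain the threshold 21 for two non-conjugate subgroups.

Several tools come from earlier work. Encoding two partitions by a bipartite graph is used in [8, 10], and attaching small orbits by transpositions appears in [2]. The first-moment estimate in Lemma 4.1 is the method of Liebeck and Shalev [9]. The role of transpositions in Theorem B parallels the results on Sylow 2-subgroups in [5, 7].

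## 2. Preliminaries

We use the following known facts.

**(F1)** A soluble primitive group of degree $d$ is affine. So $d$ is a prime power, and a nonidentity element moves at least $d/2$ points, and at least 4 points if $d\ge5$. The maximal soluble primitive groups are $S_d$ for $d\le4$, $\mathrm{AGL}_1(d)$ for $d$ prime, $\mathrm{A\Gamma L}_1(8)$ for $d=8$, and $\mathrm{AGL}_2(3)$ for $d=9$. For $d=16$ they are $\mathrm{A\Gamma L}_1(16)$ and $S_4\wr S_2$ in product action. See [12].

**(F2)** A soluble subgroup of $S_m$ has order at most $24^{(m-1)/3}$ [6].

**(F3)** If $H\le S_n$ is soluble and primitive and $n\ge13$, then $H\cap H^x=1$ for some $x\in A_n$. This follows by applying [4] or [1, Theorem 1(ii)] to the full affine group containing $H$.

**(F4)** We have $b(S_n,H)\le3$ for $H=\mathrm{AGL}_2(3)$ and $\mathrm{AGL}_1(11)$ [2, Lemma 4]. The same holds for the imprimitive groups $S_d\wr S_s$ with $(d,s)=(3,3),(3,4),(4,3),(4,4),(4,5)$ [10, Theorem 1.1].

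Let $H$ be maximal among the soluble subgroups of $S_n$. Then $H$ is the direct product of its transitive constituents. Each is a wreath product $P\wr L$, where $P$ is a maximal soluble primitive group and $L$ may have degree 1. Collecting the constituents with the same $P$ gives
$$H=(P_1\wr L_1)\times\dots\times(P_r\wr L_r),$$
where the $L_i$ are soluble but possibly intransitive.

We call these groups the *factors* of $H$. A factor has *type* $(d,s)$ if $P$ has degree $d$ and $L$ has degree $s$. Its $s$ copies of the domain of $P$ are its *blocks*. For each $d\le4$ there is at most one factor, and it has $P=S_d$. By maximality there is at most one fixed point, which is a factor of type $(1,1)$.

A factor is *exceptional* if $d\in\{3,4\}$ and $s\le4$. Otherwise it is *ordinary*.

## 3. Patterns

Let $H\le\mathrm{Sym}(\Omega)$, and take a left and a right copy of $\Omega$. A *$k$-pattern* is a matching $M\subseteq\Omega\times\Omega$ that leaves exactly $k$ points unmatched on each side. These points are *free*. Let $\mathrm{Aut}(M)$ be the stabiliser of $M$ in $H\times H$.

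Call $M$ *rigid* if $\mathrm{Aut}(M)=1$, and *pinned* if only the identity of $\mathrm{Aut}(M)$ fixes every free point. Call $H$ *$k$-rigid* or *$k$-pinned* if it has such a $k$-pattern. For $k\le1$ the two notions agree.

The 0-patterns are the sets $\{(\alpha^x,\alpha):\alpha\in\Omega\}$ with $x\in\mathrm{Sym}(\Omega)$. Projection to the left identifies the automorphism group of this pattern with $H\cap H^x$. So $H$ is 0-rigid if and only if $H\cap H^x=1$ for some $x$. Deleting one edge shows that a 0-rigid group is 1-rigid.

We also record an immediate consequence of the definitions.

**(∗)** Let $S\subset\Omega$ have size $k$, and suppose its setwise stabiliser $Q$ in $H$ acts faithfully on $\Delta=\Omega\setminus S$. If $Q$ is 0-rigid on $\Delta$, then $H$ is $k$-rigid.

**Lemma 3.1 (gluing).** *Let $A$ and $B$ act on disjoint sets, and let $A$ be $k$-rigid.*

(a) *If $B$ is $l$-rigid, then $A\times B$ is $j$-rigid whenever $|k-l|\le j\le k+l$.*

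(b) *If $B$ is $l$-pinned and $l\ge k$, then $A\times B$ is $(l-k)$-pinned.*

*Proof.* Take the union of the two patterns and add edges between free points of $A$ and free points of $B$. Up to $\min(k,l)$ edges can be added in each direction. Any automorphism of the result restricts to automorphisms of the two original patterns. This proves (a).

For (b), use all the free points of $A$. An automorphism is trivial on the $A$-part, so it fixes the points of the $B$-part joined to it. If it also fixes the remaining free points, it is trivial. ∎

### Matrices

Let $H$ be a product of factors. The *matrix* $N$ of a pattern has $(i,j)$ entry equal to the number of edges from left block $i$ to right block $j$. The two sides may be numbered independently. A *line* is a row or column. Every nonnegative integer matrix whose line sums are at most the corresponding block sizes occurs.

Let $\mathrm{Aut}(N)$ be the group of pairs of row and column permutations preserving $N$. Call $N$ *tight* if each block has at most one free point on each side.

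Suppose all blocks have size at most 4. Then the automorphisms of the pattern that fix all blocks and all free points are exactly the permutations of the edges within each entry of $N$. If $N$ is tight, fixing all blocks forces all free points to be fixed. For a 0/1 matrix $N$ we obtain two criteria.

**(P)** Suppose that on each side, among the blocks of any one size, all but at most one contain a free point. Then the pattern is pinned.

**(R)** Suppose that $N$ is tight and no nonidentity element of $\mathrm{Aut}(N)$ is induced by $H\times H$. Then the pattern is rigid.

**Lemma 3.2.** *Let $L\le S_s$ be soluble, with $s\ge5$. Every nonidentity element of $S_s$ has a conjugate outside $L$, and some $s$-cycle $c$ satisfies $\langle c\rangle\cap L=1$.*

*Proof.* The first claim holds because $S_s$ has no nontrivial soluble normal subgroup. If $L$ is primitive, then $s$ is a prime power. So $\langle c\rangle$ has a unique minimal subgroup, and the second claim follows from the first.

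Otherwise we label the points by $\mathbb Z/s$ so that every rotation in $L$ preserves a nonempty proper interval, and is therefore trivial. If $L$ is intransitive, make one orbit an interval.

If $L$ preserves a partition into parts of size $e$, where $1<e<s$, make the parts $\{1,\dots,e\},\{e+1,\dots,2e\},\dots$ and then exchange the labels $e$ and $e+1$. The points with no neighbour in their own part form the interval $\{e,e+1\}$ if $e\ge3$, and $\{1,2,3,4\}$ if $e=2$. ∎

**Lemma 3.3.** *Let $F=S_d\wr L$ be a factor of type $(d,s)$, with $d\le4$ and $s\ge5$. Let $N$ be a tight 0/1 matrix with distinct rows and $ds-k$ ones. Suppose $\mathrm{Aut}(N)$ has a subgroup $C$ of index at most 2 that is trivial, or acts faithfully on the rows as the group generated by a 3-cycle or an $s$-cycle. Then $F$ is $k$-rigid.*

*Proof.* Renumbering the blocks replaces $L\times L$ by any conjugate $L^u\times L^v$. By Lemma 3.2, choose $u$ with $C\cap(L^u\times S_s)=1$. Then $\mathrm{Aut}(N)\cap(L^u\times S_s)$ has order at most 2. A nonidentity element of this group moves a column, since the rows are distinct. By Lemma 3.2 we can exclude it by the choice of $v$. Now apply (R). ∎

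We use three families of $s\times s$ matrices, viewed also as bipartite graphs. Write $J_s$ for the all-ones matrix, and note that $\mathrm{Aut}(J_s-N)=\mathrm{Aut}(N)$.

**Paths.** The matrix $Z(j)$ is $j\times j$, with ones on the diagonal and superdiagonal. Its graph is a path with $2j$ vertices, whose reversal exchanges rows with columns. Let $Z(j_1,\dots,j_r)$ be the block diagonal sum of the $Z(j_i)$. It has $2s-r$ ones and line sums 1 or 2. Its automorphisms just permute paths of equal length.

**Ladders.** For $s\ge5$ and $0\le j\le2$, start with the tridiagonal matrix of ones and set the diagonal entries with indices $2,\dots,j+1$ to zero. Call the result $T_s^j$. It has $3s-2-j$ ones and line sums 2 or 3.

An automorphism fixing row $s$ and column $s$ fixes every line, by downward induction on the index. The lines of sum 2 induce two paths. One consists of row $s$ and column $s$, and the other has $2j+2$ vertices. Hence $|\mathrm{Aut}(T_s^0)|\le2$, and $\mathrm{Aut}(T_s^j)=1$ for $j=1,2$.

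**Circulants.** For $2\le d\le s-2$, row $i$ of $C_{s,d}$ has ones in columns $i,\dots,i+d-1$ modulo $s$. The columns are distinct, and two rows share exactly $d-1$ ones if and only if they are cyclically consecutive. So the rotations have index at most 2 in $\mathrm{Aut}(C_{s,d})$.

## 4. Ordinary factors

We prove Theorem A(1) by induction on $n$. In Sections 4–6 we assume it in all degrees $m$ with $21\le m<n$, and all groups have degree at most $n$. Put
$$\kappa(m)=\min\{4,\lceil m/4\rceil\}.$$

**Lemma 4.1.** *A maximal soluble primitive group $P$ of degree $d\ge5$ is 1-rigid and 2-rigid. It is 3-rigid if $d\ge7$, and 4-rigid if $d\ge13$.*

*Proof.* We use (∗) and its notation. In every case $k<d/2$, so $Q$ is faithful on $\Delta$ by (F1). If $d\ge25$, then $21\le d-k<n$ and induction applies. Otherwise $d$ is prime or $d\in\{8,9,16\}$.

Let $d$ be prime. For $k=1$, the group $Q$ is generated by a $(d-1)$-cycle. Lemma 3.2 applies if $d\ge7$. If $d=5$, use the fact that distinct cyclic subgroups of order 4 in $S_4$ meet trivially. For $k\ge2$, take $S=\{1,\dots,k\}\subset\mathbb F_d$. Since $|S\cap(S+a)|=k-1$ only for $a=\pm1$, every map $z\mapsto az+b$ in $Q$ has $a=\pm1$. Thus $|Q|=2$, and $Q$ is not normal in $\mathrm{Sym}(\Delta)$.

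In the other cases we show that
$$q=\sum_C\frac{|Q\cap C|^2}{|C|}<1,$$
where $C$ runs over the classes of elements of prime order in $\mathrm{Sym}(\Delta)$. This suffices, because $q$ is the expected number of elements of prime order in $Q\cap Q^x$ for random $x\in\mathrm{Sym}(\Delta)$.

The table deals with $d=8,9$. Here $t[p^j]$ means $t$ elements with exactly $j$ cycles of length $p$ on $\Delta$.

| $d$ | $S$ | $Q$ | elements of prime order | $q$ |
|---|---|---|---|---|
| 8 | $\{0\}$ | $C_7\rtimes C_3$ | $14[3^2],\ 6[7]$ | $\frac{196}{280}+\frac{36}{720}$ |
| 8 | $\{0,1\}$ | $C_6$ | $1[2^3],\ 2[3^2]$ | $\frac1{15}+\frac4{40}$ |
| 8 | $\{z,z^2,z^4\}$, $z\ne0,1$ | $C_3$ | $2[3]$ | $\frac4{20}$ |
| 9 | $\{0\}$ | $\mathrm{GL}_2(3)$ | $12[2^3],\ 1[2^4],\ 8[3^2]$ | $\frac{144}{420}+\frac1{105}+\frac{64}{1120}$ |
| 9 | $\{v,-v\}$, $v\ne0$ | $S_3\times C_2$ | $4[2^3],\ 3[2^2],\ 2[3^2]$ | $\frac{16}{105}+\frac9{105}+\frac4{280}$ |
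| 9 | three non-collinear points | $S_3$ | $3[2^2],\ 2[3^2]$ | $\frac9{45}+\frac4{40}$ |

Finally let $d=16$, so the point stabiliser $P_0$ has order at most 72. We can arrange that $|Q|\le72$. For $k=1,3,4$, choose $S$ not to be an affine plane, so that $Q$ contains no nontrivial translation. For $S=\{0,v\}$ we have $|Q|=2|P_{0,v}|\le|P_0|$.

At most 12 elements of $P$ fix exactly 8 points. Those in $Q$ are involutions moving 4, 6 or 8 points of $\Delta$. As $12\le|\Delta|\le15$, their classes have size at least 1485. Every other element of prime order in $Q$ has order 2, 3 or 5 and fixes at most 4 points, so its class has size at least 10395. Hence
$$q\le\frac{12^2}{1485}+\frac{72^2}{10395}<1.\qquad∎$$

**Proposition 4.2.** *An ordinary factor $F$ of degree $m$ is $k$-rigid for $1\le k\le\kappa(m)$. If $m\ge9$, it is also 0-rigid, except possibly for the types $(9,1)$, $(11,1)$ and $(4,5)$.*

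*Proof.* Let $F=P\wr L$ have type $(d,s)$. The case $d=1$ is trivial.

**Case $2\le d\le4$.** If $s\ge\max(5,d+2)$, Lemma 3.3 applied to $C_{s,d}$ shows that $F$ is 0-rigid, hence 1-rigid. This proves the second assertion for these $d$. For the first, use the following tight matrices, each only when $k\le\kappa(m)$.

| type | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|
| $(2,s)$ | $Z(s)$ | $Z(1,s-1)$ | $Z(1,1,s-2)$ | $Z(1,1,2,s-4)$ |
| $(3,s)$, $s\ge5$ | done | $T_s^0$ | $T_s^1$ | $T_s^2$ |
| $(4,5)$ | $J_5-Z(1,1,1,2)$ | $J_5-Z(1,1,3)$ | $J_5-Z(1,4)$ | $J_5-Z(5)$ |

In the first row, $k\le\kappa(m)$ gives $s\ge2k-1$. Each matrix has automorphism group $1$, $C_2$ or $S_3$, and the group is trivial if $s\le4$. The group $S_3$ occurs once, where it permutes three rows naturally. So (R) or Lemma 3.3 applies.

There remain the types $(4,s)$ with $s\ge6$ and $k\ge2$. For $(s,k)=(6,4)$, apply Lemma 3.3 to $J_6-T_6^0$. Otherwise $21\le m-k<n$. Take $S$ to consist of $k$ points in distinct blocks, and apply (∗) and induction.

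**Case $d\ge5$.** If $s=1$, use Lemma 4.1 and (F3). Let $s\ge2$. Between left block $i$ and right block $i$, place a rigid $k_i$-pattern for $P$ from Lemma 4.1. Then add *links*, which are sets of edges from free points of left block $i$ to free points of right block $i+1$.

The entries of the resulting matrix that exceed $d/2$ are exactly the diagonal entries. So an automorphism permutes the left and right blocks in the same way. If it fixes every block, it is trivial.

First take all $k_i=2$, and links of one or two edges for $1\le i<s$. A directed path has no nontrivial automorphism, so this gives rigid $k$-patterns for $2\le k\le s+1$. If $s=2$ and $\kappa(m)=4$, then $d\ge7$. In that case $k_1=1$, $k_2=3$ with no link gives a rigid 4-pattern.

It remains to treat $k=0$, which also gives $k=1$. Put $l=2$ if $d=5$, and $l=3$ otherwise. Use the same rigid $l$-pattern in every block, with free points $\sigma_1,\dots,\sigma_l$ on the left and $\tau_1,\dots,\tau_l$ on the right. For $i<s$, join $\sigma_a$ in block $i$ to $\tau_a$ in block $i+1$. Join $\sigma_a$ in block $s$ to $\tau_{a^\pi}$ in block 1, where $1\ne\pi\in S_l$.

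An automorphism rotates the blocks, and by rigidity all its coordinates in $P$ are trivial. It therefore preserves the unique twisted link, so it is trivial. ∎

**Remark 4.3.** If $d\ge7$ and $s\ge2$, we may take $\pi$ odd or even. So $F\cap F^x=1$ has solutions $x$ of both parities.

**Corollary 4.4.** *A product of ordinary factors, of total degree $m$, is $k$-rigid for $1\le k\le\kappa(m)$. It is 0-rigid if there are at least two factors.*

*Proof.* Use induction on the number of factors, Lemma 3.1(a), and the inequality $\kappa(m_1+m_2)\le\kappa(m_1)+\kappa(m_2)$. ∎

## 5. Exceptional factors

For $0\le u,v\le4$, not both zero, let
$$B(u,v)=(S_4\wr S_u)\times(S_3\wr S_v),$$
of degree $m=4u+3v$.

**Proposition 5.1.** *If $m\ge21$, then $B(u,v)$ is 0-rigid. If $m\le20$ and $(u,v)\ne(4,0)$, then $B(u,v)$ is $k$-pinned for some $k$ with $1\le k\le\kappa(21-m)$.*

*Proof.* The bound $\kappa(21-m)$ is 4 for $m\le8$, 3 for $9\le m\le12$, 2 for $13\le m\le16$, and 1 for $17\le m\le20$.

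In each matrix below, assign the blocks of size 4 to the rows and columns with the largest sums, breaking ties arbitrarily. The following matrices give pinned $k$-patterns by (P).

| $(u,v)$ | matrix | $k$, respectively |
|---|---|---|
| $(0,1),(1,0)$ | $J_1$ | 2, 3 |
| $(0,2),(1,1),(2,0)$ | $J_2$ | 2, 3, 4 |
| $(0,3),(1,2)$ | $J_3-\mathrm{diag}(1,1,0)$ | 2, 3 |
| $(2,1),(3,0)$ | $J_3$ | 2, 3 |
| $(3,1),(4,0)$ | $J_4-\mathrm{diag}(1,1,1,0)$ | 2, 3 |

The next matrices are tight and give rigid $k$-patterns by (R).

| $(u,v)$ | matrix | $k$, respectively |
|---|---|---|
| $(0,4)$ | $J_4-Z(4)$ | 3 |
| $(1,3),(2,2)$ | $J_4-\big((0)\oplus Z(1,2)\big)$ | 1, 2 |
| $(2,3)$ | $J_5-Z(5)$ | 1 |
| $(3,2)$ | $J_5-Z(1,4)$ | 1 |
| $(4,1)$ | $J_5-Z(1,2,2)$ | 1 |
| $(3,3)$ | $J_6-T_6^1$ | 0 |
| $(4,2)$ | $J_6-T_6^2$ | 0 |

Indeed, only $J_5-Z(1,2,2)$ has a nontrivial automorphism. That automorphism exchanges the two rows of sum 3, which belong to blocks of different sizes.

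For $(4,3)$, use the $7\times7$ zero-one matrix whose rows have supports
$$2345,\quad1345,\quad1246,\quad1237,\quad156,\quad267,\quad347.$$
Lines 1–4 have sum 4 and lines 5–7 have sum 3. The lower right corner is $Z(3)$, so an automorphism fixes rows and columns 5, 6, 7. It then fixes rows 3, 4 and columns 1, 2. The upper left corner is $J_4-I$, so it fixes every line.

Finally let $v=4$ and $u\ge1$. Apply Lemma 3.1(b) to the 3-rigid group $B(0,4)$ and the pinned patterns for $B(u,0)$ in the first table. This shows that $B(2,4)$ is 1-pinned, and that $B(1,4)$, $B(3,4)$ and $B(4,4)$ are 0-rigid, hence also 1-rigid. ∎

The omitted group $B(4,0)$ needs a different gluing.

**Lemma 5.2.** *If $A$ is 1-rigid of degree at least 4, then $A\times(S_4\wr S_4)$ is 0-rigid.*

*Proof.* Complete a rigid 1-pattern for $A$ to a 0-pattern $M$. Then $D=\mathrm{Aut}(M)$ has a regular orbit on the edges of $M$.

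Some set $X$ of three edges has trivial setwise stabiliser in $D$. This is clear if $D=1$. If $|D|$ is 2 or 3, take any non-invariant set of three edges. If $|D|\ge4$, identify the regular orbit with $D$ and take a 3-set that contains 1 and is not a subgroup. Write $X=\{(\alpha_i,\beta_i):i=1,2,3\}$.

For $S_4\wr S_4$, take a pattern $M'$ with matrix $J_4-\mathrm{diag}(1,1,1,0)$. For $i\le3$, let $\sigma_i$ and $\tau_i$ be the free points in left and right block $i$. An automorphism of $M'$ permutes the $\sigma_i$ and the $\tau_i$ by the same permutation of the indices, and is determined by that permutation.

In $M\cup M'$, replace each edge $(\alpha_i,\beta_i)$ by $(\alpha_i,\tau_i)$ and $(\sigma_i,\beta_i)$. An automorphism of the new 0-pattern preserves $M'$ and $M\setminus X$. It permutes the $\alpha_i$ and the $\beta_i$ in the same way, so it also preserves $X$. It is therefore trivial on the $A$-part. Hence it fixes every $\sigma_i$ and $\tau_i$, and is trivial. ∎

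## 6. Proof of Theorem A

For parts 1 and 2 we may assume that $H$ is maximal soluble in $S_n$, with $n\ge9$.

### Parity

If $H$ contains an odd permutation, every $S_n$-conjugate of $H$ is an $A_n$-conjugate. Suppose instead that $H\le A_n$. We show directly that $H\cap H^x=1$ for some even $x$.

By (F1), every block has size 1, size 8, or size at least 16, since the other groups $P$ contain odd permutations.

If at least two factors have $d>1$, then $H$ is a product of two 2-rigid groups by Corollary 4.4. Every way of joining their free points as in Lemma 3.1 gives a rigid 0-pattern. Two of these ways differ by a transposition, so both parities occur.

Otherwise $H$ is one factor, possibly together with a fixed point. Remark 4.3 or (F3) applies, unless $H=\mathrm{A\Gamma L}_1(8)\times S_1$. In that case the group $Q=C_7\rtimes C_3$ in Lemma 4.1 is normalised by an odd permutation of $\Delta$. So $Q\cap Q^x=1$ has solutions of both parities. Gluing the corresponding 1-patterns to the fixed point gives rigid 0-patterns of both parities.

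We may therefore ignore parity from now on.

### Part 1

Let $n\ge21$. Write $H=A\times B$, where $A$ is the product of the ordinary factors and $B$ is the product of the exceptional ones. Let $B$ have degree $m$.

- If $m=0$, use Proposition 4.2 or Corollary 4.4.
- If $m\ge21$, then $B$ is 0-rigid by Proposition 5.1. If there are ordinary factors as well, both $A$ and $B$ are 1-rigid, and Lemma 3.1(a) applies.
- If $B=B(4,0)$, then $A$ is 1-rigid of degree at least 5, and Lemma 5.2 applies.
- Otherwise $B$ is $k$-pinned for some $k$ with $1\le k\le\kappa(21-m)\le\kappa(n-m)$. By Corollary 4.4, $A$ is $k$-rigid, and Lemma 3.1(b) applies.

In every case $H$ is 0-rigid. This completes the induction.

### Part 2

Let $9\le n\le20$. If $H$ has only one factor, Proposition 4.2 and (F4) cover all types. So let $H$ have factors $F_1,\dots,F_r$ with $r\ge2$.

Choose a 1-pattern for each factor. For an ordinary factor, take a rigid one. For an exceptional factor of type $(3,s)$, use the matrix $I+Z(s)$. For type $(4,s)$, use $2Z(s)$ with 1 added to the $(s,1)$ entry. These matrices are tight and have no nontrivial automorphisms. Their entries are at most 2, except for the single entry 3 in type $(4,1)$.

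Join the free left point of $F_i$ to the free right point of $F_{i+1}$, with indices modulo $r$. The resulting 0-pattern gives $x$ with
$$D=H\cap H^x=\mathrm{Sym}(X_1)\times\dots\times\mathrm{Sym}(X_t).$$
Here $t\ge0$, the $X_i$ are disjoint, and all have size 2, except that $X_1$ may have size 3.

The group $D$ fixes at least three points. Indeed, it fixes the $r$ joining edges. If $r=2$, one factor has degree at least 5. The pattern on that factor is rigid or has a matrix entry 1, so it contains another fixed edge.

We now choose disjoint sets $Y_i$ with $|Y_i|=|X_i|$ such that each group $E_i=\prod_{j\le i}\mathrm{Sym}(Y_j)$ meets $H$ trivially. Put $E_0=1$.

If $|X_1|=3$, let $Y_1$ consist of three points in distinct blocks, or of three points in a block of size at least 5. One of these choices is possible since $n\ge9$, and in either case $H\cap E_1=1$.

If $|X_i|=2$, the complement $R$ of $Y_1\cup\dots\cup Y_{i-1}$ has at least five points. The group induced on $R$ by $H\cap(E_{i-1}\times\mathrm{Sym}(R))$ is soluble, so it omits some transposition $(\alpha\,\beta)$. Put $Y_i=\{\alpha,\beta\}$. Then $H\cap E_i=H\cap E_{i-1}=1$.

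Finally $D=E_t^y$ for some $y$, and so $H\cap H^x\cap H^y=1$.

### Sharpness

For $9\le n\le20$, write $n=4q+r$ with $2\le q\le4$ and $1\le r\le4$. Take
$$H=(S_4\wr S_q)\times S_r.$$
For $q=4$ these are the examples of [1]. Any $x\in S_n$ gives a matrix $N$ with row and column sums $4,\dots,4,r$, and
$$|H\cap H^x|=|\Gamma|\prod_{i,j}N_{ij}!,$$
where $\Gamma\le\mathrm{Aut}(N)$ is the stabiliser of the last row and last column.

Suppose $N$ is a 0/1 matrix. Then $q\ge3$. If $q=3$, the first three rows are equal. If $q=4$, each of the first four rows and columns has exactly one zero. Either two of these rows have their zero in the last column and are equal, or the upper left $4\times4$ corner has at least three zeros and $\Gamma$ contains $S_3$. So $H\cap H^x\ne1$ for all $x$, and $b(S_n,H)=3$.

For $n=20$ we claim that $|H\cap H^x|\ge4$, so that $H\cap H^x\cap A_{20}\ne1$. If $N$ is a 0/1 matrix, then $J_5-N$ is a permutation matrix and $|\Gamma|\ge6$. The only other case to check is $\prod N_{ij}!=2$. Since $J_5-N$ has all line sums 1, up to reordering it is then
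$$\begin{pmatrix}-1&1&1\\1&0&0\\1&0&0\end{pmatrix}\oplus I_2.$$
Its automorphism group has order 8, with orbits of size at most 2 on lines. So $|\Gamma|\ge2$, which proves the claim.

Finally, $b(S_8,S_4\wr S_2)=5$ by [10]. If three conjugates of $(S_4\wr S_2)\cap A_8$ met trivially, three conjugates of $S_4\wr S_2$ would meet in a group of order at most 2. Then four would meet trivially, a contradiction. ∎

## 7. Proof of Theorem B

The minimum is attained at maximal soluble subgroups $H,K\le S_n$, so assume both are maximal. Replacing $x$ by $x^{-1}$, we study $H^x\cap K$. All estimates are uniform in $H$ and $K$, and $c_1,c_2,c_3$ denote absolute constants.

Call two distinct points *$H$-twins* if they lie in a common block of $H$ of size at most 4. By (F1), this holds exactly when their transposition lies in $H$. Let $t_H\le3n/2$ be the number of twin pairs, and put
$$\lambda=2t_Ht_K/n^2\le9/2.$$
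Let $W$ be the number of $H$-twin pairs that $x$ maps to $K$-twin pairs. Clearly $H^x\cap K=1$ implies $W=0$.

**Step 1: $\Pr(W=0)=e^{-\lambda}+o(1)$.**

Fix $j\ge1$ and consider $\mathbb E\binom Wj$. There are $t_H^j/j!+O_j(n^{j-1})$ sets of $j$ disjoint $H$-twin pairs. Each is mapped to a set of $K$-twin pairs with probability
$$\big((2t_K)^j+O_j(n^{j-1})\big)\frac{(n-2j)!}{n!}.$$
Any other set of $j$ twin pairs forms a graph with $v$ vertices and $c<v/2$ components. For given $v$ and $c$ there are $O_j(n^c)$ such sets, each with probability $O_j(n^{c-v})$. Hence $\mathbb E\binom Wj=\lambda^j/j!+O_j(1/n)$. The Bonferroni inequalities give the claim.

**Step 2: counting elements without local cycles.**

Let $g\in H$ be the identity or have prime order. Call a nontrivial cycle of $g$ *local* if it lies in a block of size at most 4, and call $g$ *pure* if it has no local cycle. A local cycle is itself an element of $H$. So deleting the local cycles of $g$ leaves a pure element of $H$.

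We claim that a nonidentity pure element moves at least 4 points, and that
$$\#\{\text{pure elements moving exactly }a\text{ points}\}\le(c_1n/a)^{a/4}\qquad(4\le a\le n).\tag{1}$$

Partition each orbit of $H$ into *cells* as follows. If its blocks have size at least 5, or it is a single block, the cells are the blocks. Otherwise take an invariant partition that is minimal among those strictly coarser than the partition into blocks. In this case the stabiliser of a cell acts primitively on the blocks inside it.

Suppose a pure element $g$ moves a point of a cell $X$. Then it moves at least $\max(4,|X|/2)$ points of $X$. This is clear if $X^g\ne X$, and follows from (F1) if $X$ is a block of size at least 5. In the remaining case, $g$ fixes pointwise every block in $X$ that it stabilises. So it moves at least two of these blocks, and at least half of them by (F1).

Thus a pure element moving $a$ points is supported on a union $U$ of at most $a/4$ cells, with $|U|\le2a$. The number of choices for $U$ is at most $\sum_{j\le a/4}\binom nj\le(4en/a)^{a/4}$. By (F2), each $U$ supports at most $24^{2a/3}$ elements of $H$. This proves (1).

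**Step 3: $\Pr(W=0\text{ and }H^x\cap K\ne1)=O(1/n)$.**

Suppose $W=0$, and let $g\in H$ have prime order $p$ with $g^x\in K$. Delete the $H$-local cycles of $g$ to get a pure element $u\in H$. Delete the $K$-local cycles of $g^x$ to get a pure element $v\in K$. Let $u$ and $v$ move $a$ and $b$ points. Since $W=0$, we have $a+b>0$.

Suppose $x$ carries exactly $j$ of the $p$-cycles of $u$ to cycles of $v$, and put $w=pj\le\min(a,b)$. Every other $p$-cycle of $u$ is mapped into a $K$-block of size at most 4. Every other $p$-cycle of $v$ comes from an $H$-block of size at most 4.

Fix $u$, $v$ and $w$. We count the possible restrictions of $x$ to the union of the support of $u$ and the preimage of the support of $v$. This set has $a+b-w$ points. We use the convention $0^0=1$.

- The $j$ cycles on each side can be chosen in at most $2^{a+b}$ ways in total.
- They can be matched in $j!\,p^j\le w^{w/2}\le a^{a/4}b^{b/4}$ ways.
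- There are at most $(a+b)/2-w$ other cycles. The image or preimage of each, as an ordered tuple, can be chosen in at most $6n$ ways.

A given partial injection on $h$ points is extended by $x$ with probability $(n-h)!/n!\le(e/n)^h$. Multiplying these bounds and summing over $w$, the pair $(u,v)$ contributes at most
$$c_2^{\,a+b}\,a^{a/4}\,b^{b/4}\,n^{-(a+b)/2}.$$
Now sum over $u$ and $v$ using (1). The probability in question is at most
$$\sum_{\substack{a,b\in\{0,4,5,6,\dots\}\\ a+b>0}}(c_3/n)^{(a+b)/4}=O(1/n).$$

**Conclusion.** Steps 1 and 3 give
$$\Pr(H^x\cap K=1)=\exp(-2t_Ht_K/n^2)+o(1)\ge e^{-9/2}+o(1).$$
If $H=K$ contains $S_4^{\lfloor n/4\rfloor}$, then $t_H=3n/2-O(1)$. Hence $p_n\to e^{-9/2}$.

Now draw $x$ from $A_n$. If $H$ or $K$ contains an odd permutation, the probability is unchanged. Otherwise $W$ is always zero, and the failure probability $O(1/n)$ from Step 3 at most doubles. So the limit is the same. ∎
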